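\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Power Divergences in Kaluza-Klein Theories to All Orders}

\vspace{1.2cm}
Abstract
\end{center}
{\small
We determine the cut-off dependence of the Higgs potential at every order in the top Yukawa coupling, in the five-dimensional model of Barbieri, Hall and Nomura with Scherk-Schwarz breaking of supersymmetry. We use smooth regulators that remove all Kaluza-Klein states above the cut-off $\Lambda$. For $\ell\ge2$ the $\ell$-loop potential grows at most as $\Lambda^{3\ell-4}$. Its leading term is fixed by the one-loop potential and a radius-independent K\"ahler metric. At two loops the Higgs mass has a quadratic divergence, which we compute in closed form. It is positive for every such regulator and cannot be absorbed in the Yukawa coupling and the radius. For a generic regulator the power $3\ell-4$ is attained at every order. We also prove that all divergences are removed by local, supersymmetric, radius-independent counterterms on the boundary, none of which is a Higgs mass term.
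}

\section{Introduction}

The mass of an elementary scalar is particularly exposed to unknown physics at short distances. In the standard model its square receives corrections of order $\Lambda^2$, and a light Higgs boson requires a cancellation that must be readjusted at each order. Softly broken supersymmetry removes these corrections to all orders. Any other mechanism should be held to the same standard, so a finite one-loop result does not settle the matter.

Five-dimensional theories with Scherk-Schwarz breaking of supersymmetry \cite{SS} do give a finite one-loop Higgs potential when the whole Kaluza-Klein (KK) tower is summed \cite{ADPQ,BHN,AHNSW}. Ghilencea and Nilles \cite{GN} examined this result in the model of Barbieri, Hall and Nomura \cite{BHN}. By truncating the tower they traced the finiteness to states heavier than the momentum cut-off. They expected quadratic divergences to return at higher orders, but did not compute those orders. They later left open whether all such divergences can be absorbed in physical quantities \cite{GN2}.

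The one-loop problem has since been studied in detail. Thick-brane and Pauli-Villars regulators reproduce the finite answer \cite{DGJQ,CP}, while sharp truncations give additional cut-off dependent terms \cite{Kim,BBC}. In the gauge sector the model has a quadratically divergent Fayet-Iliopoulos term \cite{GGN}. Loops also generate boundary kinetic terms \cite{GGH} and higher-derivative operators \cite{GL}.

Less is known beyond one loop. The two-loop Higgs mass was computed in \cite{DGQ} for a Yukawa coupling with only one field in the bulk, and its linear divergence was absorbed by wave-function renormalisation. Two-loop results also exist for a localised top quark \cite{BMP2}. Arguments based on locality and symmetry indicate that only symmetric counterterms should be needed at any order \cite{BHN2,MSSS}, although this does not imply independence of the cut-off \cite{MSSS}. Dimensional analysis identifies $y_t^2(\Lambda R)^3$ as the expansion parameter and gives estimates for the effect of boundary operators \cite{BHN,BMP}. Boundary kinetic terms are known to affect Casimir energies and Higgs potentials \cite{vGH,CCLP}, and in gauge-Higgs unification a dependence on counterterms has been found at four loops \cite{Yamada}. We are not aware of an all-order proof for the supersymmetric models, or of a calculation of the two-loop divergence in the model of \cite{BHN}, where all three fields of the Yukawa coupling propagate in the bulk.

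In this paper we give both. With $R$ the radius, $y_t$ the top Yukawa coupling and $N_c$ the number of colours, the results are as follows.
\begin{itemize}
\item For every $\ell\ge2$ the $\ell$-loop potential is $O(\Lambda^{3\ell-4})$, five powers below the superficial degree of divergence. Its leading term is given by one formula, valid at all orders, eqs.~(\ref{master}) and (\ref{main}).

\item The two-loop Higgs mass is
\begin{equation}\label{twoloop}
m_2^2=\frac{9N_c}{2048\pi^4}\,\big[31\zeta(5)+56\zeta(3)\big]\,c_f\,y_t^4\Lambda^2+\dots ,
\end{equation}
where $c_f$ is a strictly positive moment of the regulator. No redefinition of $y_t$ and $R$ removes the $\zeta(5)$ term.

\item For a generic regulator the $\ell$-loop Higgs mass grows exactly as $\Lambda^{3\ell-4}$ for all $\ell\ge2$, so the bound cannot be improved.

\item All divergences, including the subleading ones, are cancelled by local supersymmetric boundary $D$-terms that do not depend on $R$. Neither a Higgs mass nor a superpotential counterterm is needed at any order.
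\end{itemize}

These statements concern perturbation theory in the top Yukawa sector, which is the sector considered in \cite{GN}. Gauge couplings are set to zero. We use the boundary propagators of \cite{BHN,AHNSW}, the non-renormalisation theorem \cite{GSR} and the flow-equation method \cite{Pol}. The closest precedent for the last statement is the proof that $\varphi^4$ theory at finite temperature needs only its zero-temperature counterterms \cite{KMR}.

Section 2 defines the regularised potential and divides it into three contributions. Section 3 derives their ultraviolet behaviour, and Section 4 contains our conclusions.

\section{The regularised scalar potential}

The model \cite{BHN} is defined on $S^1/(Z_2\times Z_2')$, an interval of length $L=\pi R/2$. The Higgs doublet $H^i$ and the quarks $Q_i^a$, $U_a$ belong to bulk hypermultiplets, with $i=1,2$ and $a=1,\dots,N_c$. They interact at one end of the interval through the superpotential
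\begin{equation}
W=\lambda\,H^iQ_i^aU_a ,\qquad y_t=\lambda/L^{3/2}.
\end{equation}
We label the chiral superfields by $X$ and denote their components at that end by $(\varphi_X,\psi_X,F_X)$. The auxiliary fields are kept throughout.

The potential $V=\sum_\ell V_\ell$ is the sum of one-particle irreducible (1PI) graphs in the constant background $\varphi_{H^1}=h$, and $\ell$ counts loops. We can set $F_X=0$, since an $R$-symmetry with charges $0,1,1$ for $H,Q,U$ forbids terms linear in $F_X$. In terms of the four-dimensional Higgs field $\phi=\sqrt L\,h$ we define
\begin{equation}
t=\lambda|h|=L\,y_t|\phi| .
\end{equation}
The parameter $\omega$ of \cite{GN} is given by $t=\tan\pi\omega$. A graph with $\ell$ loops and $N$ external legs has $N+2\ell-2$ vertices, so $V_\ell$ is $\lambda^{2\ell-2}$ times a series in $t^2$. Its coefficient of $|\phi|^2$ is called $m_\ell^2$.

Since all vertices are on the boundary, only boundary-to-boundary propagators occur. They are built from the two towers $M_+=\frac2R\mathbb Z$ and $M_-=\frac2R(\mathbb Z+\frac12)$. We regularise the KK sums as
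\begin{equation}\label{Dpm}
D_\pm(p)=\frac1L\sum_{m\in M_\pm}\frac{f(E^2/\Lambda^2,\,m^2/\Lambda^2)}{E^2+m^2},
\qquad E^2=p^2+\kappa^2 .
\end{equation}
By a \emph{regulator} we mean any real smooth function $f(u,w)$ on $u,w\ge0$ with
\begin{equation}
f(0,0)=1,\qquad f(u,w)=0\quad\hbox{for } u+w\ge1 .
\end{equation}
No state above the cut-off contributes, and every sum is finite. The interchange of an infinite sum with a divergent integral, questioned in \cite{GN}, therefore never arises. The Euclidean propagators are \cite{BHN,AHNSW}
\begin{equation}\label{props}
\langle\varphi_X\bar\varphi_X\rangle=B_X,\qquad
\langle\psi_X\bar\psi_X\rangle=\sigma\!\cdot\! p\,S_X,\qquad
\langle F_X\bar F_X\rangle=-p^2B_X ,
\end{equation}
with $(B_X,S_X)=(D_-,D_+)$ for $Q,U$ and $(D_+,D_-)$ for $H$.

The scale $\kappa>0$ is an infrared regulator, needed because the zero modes are massless at tree level. All statements about $\Lambda\to\infty$ hold at fixed $\lambda,R,\kappa$, for each Taylor coefficient in $t$. We let $\kappa\to0$ afterwards, in the coefficient of the leading power. Equation (\ref{twoloop}) is meant in this sense.

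The background couples the fields of the set $T=\{Q_1^a,U_a\}$ in pairs. Summing its insertions replaces their propagator functions by
\begin{equation}\label{dressed}
B_X=\frac{D_-}{1+t^2p^2D_-^2},\qquad S_X=\frac{D_+}{1+t^2p^2D_+^2},\qquad X\in T ,
\end{equation}
and produces chirality-flipping propagators between $Q_1^a$ and $U_a$. The other fields are unaffected. From now on $B_X$ and $S_X$ include these insertions, and $\delta_X=B_X-S_X$. We write $\int_p=\int d^4p/(2\pi)^4$.

Poisson summation gives $D_\pm=D+\Delta_\pm$, where
\begin{align}
D(p)&=\int\frac{dm}{\pi}\,\frac{f}{E^2+m^2}=\frac{k(E/\Lambda)}{E},
\qquad k(x)=\int\frac{dz}{\pi}\,\frac{f(x^2,x^2z^2)}{1+z^2},\label{Ddef}\\
\Delta_\pm(p)&=\sum_{j\ne0}(\pm1)^j\int\frac{dm}{\pi}\,e^{2ijLm}\,\frac{f}{E^2+m^2}.
\end{align}
The profile $k$ is continuous, with $k(0)=1$ and $k(x)=0$ for $x\ge1$. On the support of $f$ we have $E^2+m^2\le\Lambda^2$. Hence each derivative of $f/(E^2+m^2)$ with respect to $p$ or $m$ improves its bound by a factor $(E^2+m^2)^{-1/2}$. Integrating by parts $r$ times in $\Delta_\pm$, we obtain
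\begin{equation}\label{symbol}
|\partial_p^\alpha D|\le c_\alpha E^{-1-|\alpha|},\qquad
|\Delta_\pm|\le c_r\,E^{-1}(EL)^{-r}\quad(r\ge2),
\end{equation}
with constants that depend only on $f$. By dominated convergence, as $\Lambda\to\infty$,
\begin{equation}\label{limits}
D\to\frac1E,\qquad D_+\to\frac{\coth EL}{E},\qquad D_-\to\frac{\tanh EL}{E},
\end{equation}
and the derivatives of $D$ converge as well.

At one loop the field-dependent part of the potential is
\begin{equation}
V_1(t)-V_1(0)=2N_c\int_p\ln\frac{1+t^2p^2D_-^2}{1+t^2p^2D_+^2}.
\end{equation}
By (\ref{symbol}) the integrand decreases rapidly, uniformly in $\Lambda$. For $\Lambda\to\infty$ and $\kappa\to0$ we recover, up to a constant, the known potential \cite{BHN}
\begin{equation}\label{VKK}
V_{\rm KK}(t)=2N_c\int_p\ln\frac{\cosh^2\rho+t^2\sinh^2\rho}{\sinh^2\rho+t^2\cosh^2\rho}
=\frac{3N_c}{8\pi^2L^4}\,v(t),\qquad \rho=|p|L ,
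\end{equation}
where
\begin{equation}\label{v}
v(t)=\sum_{j=1,3,5,\dots}\frac{\cos(2j\arctan t)}{j^5}=v_0-v_2t^2+o(t^2),
\qquad v_0=\frac{31\zeta(5)}{32},\quad v_2=\frac{7\zeta(3)}{4}.
\end{equation}
In particular $m_1^2=-21\zeta(3)N_cy_t^2/(32\pi^2L^2)$.

To treat higher orders, write the matrix of propagators at $h=0$ as $C+\Delta$, where $C$ is (\ref{props}) with $B_X=S_X=D$. The theory with propagator $C$ is exactly supersymmetric and does not depend on $R$. We call it the \emph{half-line theory}, and denote its $\ell$-loop 1PI functional by $\Gamma^{(\ell)}$. Here $\Gamma^{(0)}$ is the Yukawa interaction.

In each graph of $V_\ell$ choose $C$ or $\Delta$ on every line. Then shrink to a point each maximal 1PI subgraph made of $C$ lines. Summing over these subgraphs gives \emph{reduced graphs}. They are 1PI, their vertices are the functions $\Gamma^{(\ell_i)}$ with $\ell_i\ge0$, and each of their loops contains a $\Delta$ line. The symmetry factors are the usual ones, because Gaussian integration with covariance $C+\Delta$ is integration with $C$ followed by integration with $\Delta$. For given $\ell$ and a given power of $t$ there are finitely many reduced graphs.

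A reduced graph with $b$ loops has $\ell=b+\sum_i\ell_i$. We divide the potential according to the value of $b$:
\begin{equation}\label{split}
V_\ell=V_\ell^{\,b=0}+V_\ell^{\,b=1}+V_\ell^{\,b\ge2}.
\end{equation}
The $C$ lines of a reduced graph form a forest, which can be extended to a spanning tree. The $b$ loop momenta can therefore be chosen to be the momenta of $b$ of the $\Delta$ lines. By (\ref{symbol}), the loop integrals converge uniformly in $\Lambda$ against any polynomial in the momenta. All growth with $\Lambda$ must then come from the vertices $\Gamma^{(\ell_i)}$.

\section{Ultraviolet dependence of the potential}

We first bound the vertices of the half-line theory, and then apply the bounds to (\ref{split}). After that we evaluate the two-loop term, show that the exponent is attained at every order, and construct the counterterms.

Let $\chi$ be a smooth function equal to $1$ on $[0,\frac14]$ and to $0$ on $[1,\infty)$. For $\kappa\le\mu\le2\Lambda$ define
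\begin{equation}
C_\mu=\big[1-\chi(E^2/\mu^2)\big]\,C ,
\end{equation}
so that $C_\kappa=C$ and $C_{2\Lambda}=0$. Let $\Gamma_\mu$ be the 1PI functional computed with $C_\mu$. Its $\ell$-loop kernel for a list $A$ of external component fields is $\Gamma^{(\ell)}_{\mu,A}(p)$. The momentum delta function is omitted, and so is the overall power of $\lambda$ in the estimates below. Give $\varphi,\psi,F$ and their conjugates the weights $s=0,\frac12,1$, and let $s_A$ be the total weight of $A$. The \emph{weight} of the derivative $\partial_p^\alpha\Gamma_{\mu,A}^{(\ell)}$ is the integer
\begin{equation}
\nu=s_A+|\alpha| .
\end{equation}

Supersymmetry enters through the non-renormalisation theorem \cite{GSR}. It states that a 1PI supergraph with at least one loop reduces to a single $\int d^4\theta$ of the external superfields and their covariant derivatives. The coefficients are loop integrals of the scalar propagator functions times polynomials in the momenta. The proof is algebraic and does not depend on the form of those functions. Here they are smooth and of compact support, so the coefficients are smooth in the external momenta. The Taylor expansion at $p=0$ therefore consists of local $D$-terms. The measure $d^4\theta$ contributes weight 2, and each covariant derivative adds $\frac12$. Thus, for $\ell\ge1$ and every $\mu$:
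\begin{itemize}
\item[(N)] The Taylor coefficients of $\Gamma^{(\ell)}_\mu$ with $\nu<2$ vanish. Those with $\nu=2$ are the components of a K\"ahler term $\int d^4\theta\,K_\mu^{(\ell)}(\Phi,\bar\Phi)$.
\end{itemize}
We write $K^{(\ell)}$ for $K^{(\ell)}_\kappa$.

We now prove that, for $\ell\ge1$,
\begin{align}
|\partial_\mu\partial^\alpha_p\Gamma^{(\ell)}_{\mu,A}|&\le\Lambda^{3\ell-3}\mu^{3-\nu}\,P(|p|/\mu), \label{b1}\\
|\partial^\alpha_p\Gamma^{(\ell)}_{\mu,A}|&\le\Lambda^{3\ell-2}\mu^{3-\nu}\,P(|p|/\mu)\qquad(\nu\ge3), \label{b2}\\
|\partial^\alpha_p\Gamma^{(\ell)}_{\mu,A}|&\le\Lambda^{3\ell-1}\mu^{2-\nu}\,P(|p|/\mu)\qquad(\hbox{all }\nu). \label{b3}
\end{align}
Each $P$ is a polynomial with non-negative coefficients. It may depend on $\ell,A,\alpha$ and on finitely many of the constants $c_\alpha$ in (\ref{symbol}), but not on $\Lambda,\mu,\kappa$.

Differentiating the lines of the 1PI graphs gives the flow equation \cite{Wet}
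\begin{equation}\label{flow}
\partial_\mu\Gamma_\mu=\frac12\sum_{d\ge1}(-1)^{d-1}\,{\rm Str}\Big[(\partial_\mu C_\mu)\,\Gamma_\mu''\,(C_\mu\Gamma_\mu'')^{d-1}\Big],
\end{equation}
where $\Gamma''_\mu$ is the second functional derivative. At order $\ell$ each term is a ring of $d$ vertices whose loop orders add up to $\ell-1$. For fixed $A$ there are finitely many rings, since each tree vertex carries an external leg. On the support of $C_\mu$ we have $E\ge\mu/2$. For a field of weight $s$, eq.~(\ref{symbol}) then gives
\begin{equation}\label{Cbound}
|\partial_q^\alpha C_\mu(q)|\le c\,\mu^{2s-1-|\alpha|}\Big(1+\frac{|q|}{\mu}\Big),\qquad
|\partial_\mu C_\mu(q)|\le c\,\mu^{2s-2}\,{\bf 1}_{|q|\le\mu}.
\end{equation}

Assume (\ref{b3}) below order $\ell$. Since $\mu\le2\Lambda$, each vertex of order $\ell_i<\ell$ obeys the weaker bound $\Lambda^{3\ell_i}\mu^{1-\nu}P$. So do the tree vertices $F\varphi\varphi$ and $\psi\psi\varphi$, which are constants of weight one. Route the loop momentum through $\partial_\mu C_\mu$, and let $\Sigma$ be the sum of the weights $s$ of the $d$ lines. The measure, the lines, the vertices and the derivatives contribute, in that order,
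\begin{equation}\label{count}
\mu^4\cdot\mu^{2\Sigma-d-1}\cdot\Lambda^{3\ell-3}\mu^{d-s_A-2\Sigma}\cdot\mu^{-|\alpha|}
=\Lambda^{3\ell-3}\mu^{3-\nu}.
\end{equation}
This proves (\ref{b1}).

Now integrate from $\mu$ to $2\Lambda$, where $\Gamma^{(\ell)}_{2\Lambda}=0$. For $\nu\ge3$ the right side of (\ref{b1}) is non-increasing in $\mu$, so the integral is at most $2\Lambda$ times its value at the lower limit. This gives (\ref{b2}), which implies (\ref{b3}) for $\nu\ge3$. For $\nu=2$ the integral supplies a factor of at most $2\Lambda^2$, which is (\ref{b3}). For $\nu<2$ we use Taylor's formula about $p=0$ with a remainder of weight two. Its polynomial part vanishes by (N), and the remainder is bounded by $|p|^{2-\nu}\Lambda^{3\ell-1}P$. This completes the induction.

Set $\mu=\kappa$ and use Taylor's formula again, this time with a remainder of weight at least three. By (N) and (\ref{b2}),
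\begin{equation}\label{local}
\Gamma^{(\ell)}_A(p)=\big[\hbox{vertex of the K\"ahler term }K^{(\ell)}\big]_A(p)+O(\Lambda^{3\ell-2})\,P(|p|/\kappa).
\end{equation}

The K\"ahler term is $O(\Lambda^{3\ell-1})$, and we next show that its coefficient has a limit. Take a Taylor coefficient of $K_\mu^{(\ell)}$ in the fields and divide it by $\Lambda^{3\ell-1}$. By dimensional analysis the result is a function $c(\epsilon,\hat\kappa)$ of $\epsilon=\mu/\Lambda$ and $\hat\kappa=\kappa/\Lambda$. Equation (\ref{b1}) with $\nu=2$ gives
\begin{equation}
|c(\epsilon,\hat\kappa)-c(\hat\kappa,\hat\kappa)|\le{\rm const}\cdot\epsilon^2\qquad(\hat\kappa\le\epsilon).
\end{equation}
For fixed $\epsilon>0$ the function $c(\epsilon,\hat\kappa)$ is continuous at $\hat\kappa=0$, because $C_\mu$ vanishes for $E\le\mu/2$. By the Cauchy criterion $c(\hat\kappa,\hat\kappa)$ tends to a limit $c_*$ as $\hat\kappa\to0$, and
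\begin{equation}\label{cauchy}
|c(\epsilon,0)-c_*|\le{\rm const}\cdot\epsilon^2 .
\end{equation}
Restoring $\lambda$, the $n$-loop K\"ahler metric in the background $h$ is therefore
\begin{equation}\label{z}
K^{(n)}_{X\bar X}(h)=\lambda^{2n}\Lambda^{3n-1}\big[z_X^{(n)}(t)+o(1)\big].
\end{equation}
The coefficients of the series $z_X^{(n)}(t)$ depend only on $f$ and $N_c$.

We can now estimate the three contributions in (\ref{split}) for $\ell\ge2$. A reduced graph with $b=0$ is a single vertex $\Gamma^{(\ell)}$ with scalar legs at zero momentum. It has weight zero, so $V_\ell^{\,b=0}=0$ by (N). This removes the superficial divergence $\Lambda^{3\ell+1}$.

For $b\ge1$ let $r$ be the number of vertices with $\ell_i\ge1$. By (\ref{b3}) and the uniform convergence noted below (\ref{split}), the reduced graph is
\begin{equation}
O\big(\Lambda^{3(\ell-b)-r}\big).
\end{equation}
Hence $V_\ell^{\,b\ge2}=O(\Lambda^{3\ell-6})$. For $b=1$ we must have $r\ge1$, and the graphs with $r\ge2$ are $O(\Lambda^{3\ell-5})$.

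What remains are the rings with one vertex $\Gamma^{(\ell-1)}$, any number of tree vertices, and at least one $\Delta$ line. Their sum is
\begin{equation}\label{ring}
\tfrac12\,{\rm Str}\big[\Gamma^{(\ell-1)\prime\prime}(h)\,(G-G_0)\big],
\end{equation}
where $G$ and $G_0$ are the propagators in the background $h$ built from $C+\Delta$ and from $C$. By (\ref{local}) we may replace $\Gamma^{(\ell-1)}$ by its K\"ahler term, with an error $O(\Lambda^{3\ell-5})$. The part of that term quadratic in the fluctuations is
\begin{equation}\label{quadratic}
K^{(\ell-1)}_{X\bar Y}(h)\,\big[p^2\bar\varphi_Y\varphi_X+\bar\psi_Y\,\bar\sigma\!\cdot\! p\,\psi_X-\bar F_YF_X\big].
\end{equation}
Propagators from a chiral to an antichiral field are diagonal in $X$. Contracting the bracket with $G$ gives $p^2B_X-2p^2S_X+p^2B_X=2p^2\delta_X$, and contracting it with $G_0$ gives zero. We have shown that, for every $\ell\ge2$,
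\begin{equation}\label{master}
\boxed{\;V_\ell=2\sum_XK^{(\ell-1)}_{X\bar X}(h)\int_pp^2\,\delta_X(p)+O(\Lambda^{3\ell-5}).\;}
\end{equation}

The integrals in (\ref{master}) converge as $\Lambda\to\infty$, by (\ref{symbol}) and (\ref{limits}). We sum them in $t$ using (\ref{dressed}) and then let $\kappa\to0$. They become $-J(t)$ for $X\in T$, $-J(0)$ for $Q_2^a$ and $+J(0)$ for $H^i$, where
\begin{equation}
J(t)=\int_p|p|\left[\frac{\coth\rho}{1+t^2\coth^2\rho}-\frac{\tanh\rho}{1+t^2\tanh^2\rho}\right].
\end{equation}
The limit $\kappa\to0$ also holds separately for the coefficients of $t^0$ and $t^2$, whose integrands are bounded by a multiple of $1/p^2$ near the origin. The bracket is $-1/[2(1+t^2)]$ times the $\rho$-derivative of the logarithm in (\ref{VKK}). Since $V_{\rm KK}\propto L^{-4}$ at fixed $t$,
\begin{equation}
J(t)=-\frac{\partial_LV_{\rm KK}}{4N_c(1+t^2)}=\frac{3}{8\pi^2L^5}\,\frac{v(t)}{1+t^2}.
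\end{equation}
Define, at order $n=\ell-1$,
\begin{equation}
z_T=\sum_{X\in T}z^{(n)}_X,\qquad z_0=\sum_iz^{(n)}_{H^i}-\sum_az^{(n)}_{Q_2^a}.
\end{equation}
Using $\lambda^2=y_t^2L^3$, the leading divergence of the $\ell$-loop potential is
\begin{equation}\label{main}
\boxed{\;V_\ell\simeq\frac{3\,y_t^{2\ell-2}\,(\Lambda L)^{3\ell-4}}{4\pi^2L^4}
\left[z_0(t)\,v(0)-z_T(t)\,\frac{v(t)}{1+t^2}\right].\;}
\end{equation}
At every order the compactification enters through the one-loop function $v$. For the Higgs mass we find
\begin{equation}\label{mass}
m_\ell^2\simeq a_\ell\,\frac{y_t^{2\ell}(\Lambda L)^{3\ell-4}}{L^2},\qquad
a_\ell=\frac{3}{4\pi^2}\Big[(v_0+v_2)\,z_T(0)+v_0\,(z_0'-z_T')\Big],
\end{equation}
where a prime denotes $d/dt^2$ at $t=0$. The first term comes from boundary kinetic terms and the second from quartic K\"ahler terms.

\medskip
We now evaluate the two-loop term. By (\ref{quadratic}), $K_{X\bar X}$ is the coefficient of $-|F_X|^2$. At one loop it equals $\lambda^2\sum\int_qB_YB_Z$, with half-line propagators, summed over the monomials $XYZ$ of $W$. These monomials are $H^1Q_1^aU_a$ and $H^2Q_2^aU_a$. If $j$ of the two fields $Y,Z$ belong to $T$, the integral is $\Lambda^2[I_j+o(1)]$, with
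\begin{equation}
I_j(t)=\frac{1}{8\pi^2}\int_0^1\frac{x\,k(x)^2\,dx}{[1+t^2k(x)^2]^j}.
\end{equation}
Therefore
\begin{equation}\label{z1}
z_{Q_1}^{(1)}=z_{Q_2}^{(1)}=I_1,\qquad z_U^{(1)}=I_0+I_1,\qquad z^{(1)}_{H^1}=N_cI_2,\qquad z^{(1)}_{H^2}=N_cI_1 ,
\end{equation}
and (\ref{main}) gives
\begin{equation}\label{V2}
V_2\simeq\frac{3N_c\,y_t^2\Lambda^2}{4\pi^2L^2}\left[I_2(t)\,v(0)-\big(I_0+2I_1(t)\big)\frac{v(t)}{1+t^2}\right].
\end{equation}
Since $I_2'=2I_1'$, the quartic K\"ahler terms cancel in the mass. We are left with $a_2=9N_cI_0(v_0+v_2)/4\pi^2$. This is eq.~(\ref{twoloop}), with
\begin{equation}
c_f=16\pi^2I_0=\int_0^12x\,k(x)^2\,dx .
\end{equation}
As $k$ is real and continuous with $k(0)=1$, we have $c_f>0$ for every regulator.

This result can be checked in components, without the flow equation or (N). The Higgs multiplet has no chirality-flipping propagator, so the only two-loop 1PI graphs join $W$ to $\bar W$ by three lines. Label the fields of a monomial of $W$ by $1,2,3$, with $p_1+p_2+p_3=0$. Then, exactly,
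\begin{align}
V_2&=\lambda^2\sum_{\rm monomials}\ \sum_{\rm cyclic}\int_{p_1}\!\int_{p_2}
\big[p_1^2B_1B_2B_3+2\,p_1\!\cdot p_2\,S_1S_2B_3\big]\nonumber\\
&=2\lambda^2\sum_{\rm monomials}\ \sum_{\rm cyclic}\int_{p_1}\!\int_{p_2}
\big[p_1^2\,\delta_1B_2B_3+p_1\!\cdot p_2\,\delta_1\delta_2B_3\big].
\end{align}
The second line follows from $S=B-\delta$ and momentum conservation. Its last term stays bounded as $\Lambda\to\infty$. In its first term $\Lambda^{-2}\int_{p_2}B_2B_3$ tends to $I_j$, and it is bounded uniformly in $p_1$ by the Cauchy-Schwarz inequality. Dominated convergence reproduces (\ref{V2}).

To see whether the divergence can be absorbed, we rewrite it in terms of physical quantities, keeping corrections of relative order $y_t^2(\Lambda L)^2$. At $h=0$, eq.~(\ref{z1}) gives boundary kinetic terms with coefficients
\begin{equation}
(Z_Q,Z_U,Z_H)=(1,2,N_c)\,\lambda^2\Lambda^2I_0 .
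\end{equation}
They replace $D_\pm^{-1}$ by $D_\pm^{-1}+Z_Xp^2$. The KK masses then solve $\tan mL=-Z_Xm$ or $\cot mL=Z_Xm$. To first order they are those of an interval of length $L_X=L+Z_X$. There is no one-loop vertex graph, since each line joins $W$ to $\bar W$. The canonically normalised Yukawa coupling and Higgs mass parameter are thus $\bar y_t^2=\lambda^2/(L_HL_QL_U)$ and $\bar m^2=(m_1^2+m_2^2)L/L_H$. The $\zeta(3)$ term of (\ref{twoloop}) equals $-2m_1^2(Z_Q+Z_U)/L$, and so
\begin{equation}\label{physical}
\bar m^2=-\frac{21\zeta(3)N_c}{32\pi^2}\,\frac{\bar y_t^2}{L_QL_U}
+\frac{279\,\zeta(5)N_c}{2048\pi^4}\,c_f\,\bar y_t^4\Lambda^2+\dots
\end{equation}
This relates the Higgs mass to the normalised coupling and the spacings of the two top towers. The bare $y_t$ and $R$ do not appear in it, so redefining them cannot remove the last term.

\medskip
We next show that $a_\ell\ne0$ for generic $f$. Fix $n=\ell-1$ and use units with $\Lambda=1$. The graphs for $z_T(0)$ have $3n-1$ internal lines, and those for $z_0'-z_T'$ have $3n+1$. By (\ref{cauchy}), $a_\ell$ is a locally uniform limit of continuous polynomials in $f$ of degree at most $3n+1$. It is therefore itself a continuous polynomial on the affine space of regulators, with the $C^\infty$ topology. We need one regulator at which it does not vanish.

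Let $D_1(p^2)$ be smooth, with compact support in $0<p^2<1$. It arises through (\ref{Ddef}) from a function $f_1(u,w)=g_1(u)g_2(w)$: choose a non-zero $g_2\ge0$ supported close enough to $w=0$, and solve for $g_1$. If $f_0$ is any regulator, so is
\begin{equation}
f(u,w)=f_0(u/\eta^2,w/\eta^2)+\xi f_1(u,w),\qquad 0<\eta<1 .
\end{equation}
The first term is $f_0$ with cut-off $\eta$, so the constants in (\ref{symbol}) can be chosen independent of $\eta$. Apply (\ref{cauchy}) with $\epsilon=2\eta$. For small $\eta$ the factor $1-\chi$ removes the first term and leaves the second unchanged. Hence
\begin{equation}\label{xi}
\lim_{\eta\to0}a_\ell=c_1\,\xi^{3n-1}+c_2\,\xi^{3n+1},\qquad
c_1=\frac{3N_c(v_0+v_2)}{4\pi^2}\,\big[z_Q^{(n)}+z_U^{(n)}\big]_{t=0},
\end{equation}
where $c_1$ and $c_2$ are computed with the propagator function $D_1$ alone.

Choose $D_1=[\chi(2p^2)-\chi(p^2/\mu_0^2)]/p^2$ with $\mu_0\ll1$. The graphs are then those of the ordinary four-dimensional Wess-Zumino model with superpotential $W$, cut off in the ultraviolet and at $\mu_0$ in the infrared. We use the standard fact that its $n$-loop wave-function factor is a multiple of $\tau^n$ up to $O(\tau^{n-1})$, where $\tau=\ln\mu_0^{-2}/16\pi^2$, and that this leading logarithm follows from the one-loop renormalisation group. For ${\cal Z}_X=1+\sum_n\lambda^{2n}z_X^{(n)}(0)$ the equation is
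\begin{equation}
\frac{d\ln{\cal Z}_X}{d\tau}=\frac{\gamma_X\lambda^2}{{\cal Z}_Q{\cal Z}_U{\cal Z}_H},
\qquad(\gamma_Q,\gamma_U,\gamma_H)=(1,2,N_c).
\end{equation}
Its solution is ${\cal Z}_X=(1+\gamma\lambda^2\tau)^{\gamma_X/\gamma}$ with $\gamma=N_c+3$. Thus
\begin{equation}
\big[z_Q^{(n)}+z_U^{(n)}\big]_{t=0}=(\gamma\tau)^n\left[\binom{1/\gamma}{n}+\binom{2/\gamma}{n}\right]+O(\tau^{n-1}).
\end{equation}
Both binomial coefficients are non-zero with sign $(-1)^{n-1}$, because $0<1/\gamma<2/\gamma<1$. So $c_1\neq0$ for small $\mu_0$. Taking $\xi$ small and then $\eta$ small in (\ref{xi}) gives a regulator with $a_\ell\ne0$.

The zero set of a non-zero continuous polynomial is closed and has empty interior. The space of regulators is completely metrisable. By Baire's theorem, the regulators with $a_\ell\ne0$ for all $\ell\ge2$ simultaneously form a dense $G_\delta$ set. This is what we mean by generic. It holds for every $N_c$, including $N_c=3$.

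\medskip
Finally we construct the counterterms. They are defined in the half-line theory, and so cannot depend on $R$. At order $\ell\ge1$ we add a local term to the action, chosen so that
\begin{equation}\label{rencond}
\partial_p^\alpha\Gamma^{(\ell)}_{\kappa,A}(0)=0\qquad\hbox{for }\nu\le3\ell+1 .
\end{equation}
This term is minus the Taylor polynomial, up to weight $3\ell+1$, of the graphs of order $\ell$ with the lower counterterms included. The non-renormalisation theorem applies equally to graphs with $D$-term vertices. Every monomial $D$-term has a definite weight, so the truncation keeps complete $D$-terms. By induction all counterterms are local $D$-terms, and there are finitely many for each $\ell$ and each number of fields. Their weight is at least two, whereas a scalar mass has weight zero and a superpotential has weight one.

The flow equation (\ref{flow}) is unchanged, but $\Gamma^{(\ell)}_{2\Lambda}$ now equals the counterterm. We claim that, uniformly in $\Lambda$,
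\begin{equation}\label{ren}
|\partial_p^\alpha\Gamma^{(\ell)}_{\mu,A}|\le\mu^{3\ell+1-\nu}\,P_1(|p|/\mu)\,P_2\big(\ln(\mu/\kappa)\big).
\end{equation}
This holds for $\ell=0$. If it holds below order $\ell$, the count (\ref{count}) with $\Lambda$ replaced by $\mu$ gives
\begin{equation}
|\partial_\mu\partial_p^\alpha\Gamma^{(\ell)}_{\mu,A}|\le\mu^{3\ell-\nu}P_1P_2 .
\end{equation}
For $\nu\ge3\ell+2$ the value at $\mu=2\Lambda$ is zero. We integrate downwards, and the bound is integrable at infinity. For $\nu\le3\ell+1$ we integrate upwards from $\mu=\kappa$ at $p=0$, using (\ref{rencond}). We then extend to $p\ne0$ by Taylor's formula, in decreasing order of $|\alpha|$. Both cases give (\ref{ren}).

The same induction gives convergence. By (\ref{limits}) the propagators and their derivatives converge pointwise as $\Lambda\to\infty$. Each integration above, over the loop momentum, over $\mu$ or in a Taylor remainder, has an integrable majorant independent of $\Lambda$. Hence every $\partial_p^\alpha\Gamma^{(\ell)}_{\mu,A}$ has a limit, and the limit does not depend on $f$. At $\mu=\kappa$ the bound (\ref{ren}) is a fixed polynomial in the momenta, so dominated convergence applies to every reduced graph in (\ref{split}). With these counterterms each $V_\ell$ has a finite, regulator-independent limit for every value of $R$.

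\section{Conclusions and outlook}

The quadratic divergence anticipated in \cite{GN} is present in the Yukawa sector of the model. It appears at two loops, with a positive coefficient for every smooth regulator of the form (\ref{Dpm}), and part of it survives in the physical relation (\ref{physical}). It is the first term of a sequence $\Lambda^2,\Lambda^5,\Lambda^8,\dots$, all of whose members occur for a generic regulator.

Its origin differs from the one proposed in \cite{GN}. One-loop finiteness requires neither states above the cut-off nor a tuning of $f$. It does use the same smooth function of the five-dimensional momentum for bosons and fermions, and sharp truncations lie outside this class. Supersymmetry breaking is then carried by the rapidly decreasing propagators $\Delta$, and every non-vanishing contribution contains at least one of them. At one loop this damps the only integration. At higher orders the other loops generate divergent supersymmetric boundary operators, which the damped loop transmits to the Higgs potential. Counterterms remove these divergences, but their finite parts are new parameters.

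The size of the effect depends on what is held fixed. At fixed $y_t$ the leading two-loop term gives $m_2^2/m_1^2\simeq-0.14\,c_f\,y_t^2(\Lambda R)^2$. If $f$ approximates the indicator function of $u+w<1$, then $k(x)$ approaches $\frac2\pi\arccos x$ and $c_f$ approaches $\frac12-\frac{2}{\pi^2}\approx0.30$. For $y_t\approx1$ and the value $\Lambda R\approx5$ of \cite{BHN,BMP}, the ratio is about $-1$, and about a third of it is the $\zeta(5)$ term. This figure is only indicative, since subleading powers matter at so low a cut-off.

If instead $t$ and $g=y_t^2(\Lambda L)^3$ are fixed, our bound reads $L^4V_\ell=g^{\ell-1}O(1/\Lambda L)$ for $\ell\ge2$. The one-loop potential $V_{\rm KK}$ is then the exact limit for $\Lambda L\to\infty$ at every order in $g$, and (\ref{main}) is the leading correction from higher loops.

We have not included gauge interactions, for which (\ref{Dpm}) would have to be replaced by a gauge-invariant regulator. Nor have we removed the infrared regulator from the subleading terms, which requires resumming the induced Higgs mass. The bound $\Lambda^{3\ell-4}$ and the counterterm construction used only the estimates (\ref{symbol}) and (\ref{limits}) and the supersymmetry of the half-line theory. It should therefore be possible to extend them to other twists and to interactions on both boundaries.

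\end{document}
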